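\documentclass[11pt,aps,nofootinbib]{revtex4}
\usepackage{hyperref,amsmath,amsfonts}

\begin{document}
\title{\bf \Large Plasma Instability and the Axion Mass Bound\\ in Very Special Relativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we derive a new limit on the mass $m$ shared by the photon and the axion in very special relativity (VSR).
It is shown that the SIM$(2)$ photon mass makes every unmagnetized Maxwellian plasma unstable, for any $m\neq0$, with a growth rate of order $m$.
We first obtain the exact dispersion relation of the linearized theory.
Next, we bound from below the amplification along the preferred null direction in an inhomogeneous, moving plasma, and the heat that the amplified thermal noise deposits in the gas.
Assuming causal evolution and the standard state of the gas in cosmic voids, we find $m_a=m_\gamma<1.1\times10^{-29}$~eV.
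This is fifteen orders of magnitude below the existing VSR axion mass bound, fourteen below the best limit from fast radio bursts, and eleven below the solar wind limit on a Proca mass.
\end{abstract}

\maketitle

\newpage

\tableofcontents

\section{Introduction}

The axion entered particle physics through the strong CP problem \cite{PQ,Weinberg,Wilczek}, and light axion-like particles are now among the leading dark matter candidates \cite{Marsh}.
Their mass is unknown over many decades, so a framework that ties it to a measurable quantity is of particular interest.

Very special relativity (VSR) \cite{CG} offers such a framework.
It retains only the SIM$(2)$ subgroup of the Lorentz group, which preserves the direction of a null vector $n^\mu=(1,0,0,1)$.
The reduced symmetry admits the nonlocal derivative
\begin{equation}
\tilde\partial_\mu=\partial_\mu+\frac{m^2}{2}\frac{n_\mu}{n\cdot\partial},\qquad
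\tilde\partial_\mu\tilde\partial^\mu=\square+m^2, \label{wiggle}
\end{equation}
and with it a gauge-invariant photon mass \cite{Cheon,AR,AS}.
Bufalo and Upadhyay \cite{BU} built axion electrodynamics from this derivative and observed that both particles then have mass $m$.
They could thus transfer to the axion the limit $m\le1.8\times10^{-14}$~eV obtained from the dispersion of a fast radio burst \cite{Bonetti}.

The dispersion limit has since reached $2.2\times10^{-15}$~eV at 95\% confidence \cite{WMS}, and recent samples give similar values \cite{FRB25}.
Magnetic fields give smaller numbers: $10^{-18}$~eV from the solar wind \cite{Ryutov}, a value also quoted in the VSR literature \cite{AS}, and about $3\times10^{-27}$~eV from the Galaxy \cite{Chibisov}.
These two limits were derived from the Proca equations, however, and such limits are known to depend on the origin of the mass \cite{ADG,GHH}.
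VSR electrodynamics has been studied at finite temperature \cite{BG} and in connection with the Cherenkov effect \cite{Brevik}, but to our knowledge the stability of matter in it has not been used to constrain $m$.

We shall see that the VSR mass term responds to fields as a cold neutral beam moving at the speed of light along $n^\mu$.
Several ideas used below therefore come from other contexts.
The filamentation of a beam in a plasma goes back to Weibel and Fried \cite{Weibel,Fried}, and it is also present in anisotropic hard-loop theories, whose action is an angular average of terms of the VSR form \cite{ALM,MRS}.
The interpretation of VSR terms as the effect of a background was proposed in \cite{Ilderton}.
Beam instabilities have been considered as a heat source for intergalactic gas \cite{CBP} and as a probe of dark matter interactions \cite{Lasenby}.
The new results here are the instability of VSR electrodynamics in a plasma, a lower bound on its gain that tolerates inhomogeneity, and the mass limit that follows.

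In Sec.~\ref{sec2} we couple the model of \cite{BU} to charged matter and write its field equations in local form.
In Sec.~\ref{sec3} we compute the dispersion relation in a uniform plasma and show that it always has a growing solution.
Sec.~\ref{sec4} treats a plasma whose density, temperature and velocity vary in space.
In Sec.~\ref{sec5} we compute the heating of the gas and obtain the mass bound.
Sec.~\ref{sec6} collects the results and the assumptions behind them.
We use Heaviside--Lorentz units with $\hbar=c=k_B=1$ and signature $(+,-,-,-)$.

\section{VSR axion electrodynamics with sources}
\label{sec2}

We consider the Lagrangian of \cite{BU} in the presence of a conserved current $J^\mu=(\rho,\mathbf J)$,
\begin{equation}
{\cal L}=-\frac14\tilde F_{\mu\nu}\tilde F^{\mu\nu}+\frac{\kappa}{4}\theta\tilde F_{\mu\nu}\tilde G^{\mu\nu}
+\frac12\tilde\partial_\mu\theta\,\tilde\partial^\mu\theta-J^\mu{\cal A}_\mu , \label{L}
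\end{equation}
where $\tilde F_{\mu\nu}=\tilde\partial_\mu A_\nu-\tilde\partial_\nu A_\mu$ and $\tilde G^{\mu\nu}$ is its dual.
The potential seen by the charges is fixed by the VSR covariant derivative $D_\mu=\partial_\mu-i{\cal A}_\mu$ of \cite{AR,BU},
\begin{equation}
{\cal A}_\mu=A_\mu-\frac{m^2}{2}\frac{n_\mu}{(n\cdot\partial)^2}\,n\cdot A .
\end{equation}
The fields $\mathbf E$ and $\mathbf B$ in the Lorentz force are hence the components of $F_{\mu\nu}=\partial_\mu{\cal A}_\nu-\partial_\nu{\cal A}_\mu$.\footnote{The expanded formula displayed for $\tilde F_{\mu\nu}$ in \cite{BU} coincides with this $F_{\mu\nu}$. We use the definition through $\tilde\partial_\mu$, also given there, which is the one that produces the massive field equations of \cite{BU,AS}.}

By Eq.~\eqref{wiggle} the axion has mass $m_a=m$.
The term proportional to $\kappa$ is cubic in the fields, so it drops out of the equations linearized about $\theta=0$, $F_{\mu\nu}=0$.
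We can therefore constrain $m$ from the gauge sector, whatever the value of $\kappa$.

It is convenient to introduce the gauge-invariant vector
\begin{equation}
a_\mu={\cal A}_\mu-\frac{\partial_\mu}{n\cdot\partial}\,n\cdot{\cal A},
\end{equation}
which satisfies $n\cdot a=0$, $F_{\mu\nu}=\partial_\mu a_\nu-\partial_\nu a_\mu$ and $n^\mu F_{\mu\nu}=(n\cdot\partial)a_\nu$.
Since $A_\mu-{\cal A}_\mu$ is proportional to $n_\mu$, the two field strengths are related by
\begin{equation}
\tilde F_{\mu\nu}=F_{\mu\nu}+\frac{m^2}{2}\frac{1}{n\cdot\partial}\left(n_\mu a_\nu-n_\nu a_\mu\right).
\end{equation}
The square of the last term vanishes because $n^2=n\cdot a=0$.
After an integration by parts in the cross term, the gauge Lagrangian is $-\frac14F_{\mu\nu}F^{\mu\nu}+\frac12m^2a_\mu a^\mu-J^\mu{\cal A}_\mu$.
Varying ${\cal A}_\nu$, and writing $\sigma=m^2(n\cdot\partial)^{-1}\partial\cdot a$, we find the local system
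\begin{equation}
\partial_\mu F^{\mu\nu}+m^2a^\nu=J^\nu+\sigma n^\nu,\qquad
(n\cdot\partial)\sigma=m^2\,\partial\cdot a,\qquad n\cdot a=0 . \label{local}
\end{equation}
The curl of the first equation and its contraction with $n_\nu$ give, respectively,
\begin{align}
(\square+m^2)F_{\mu\nu}&=\partial_\mu(J_\nu+\sigma n_\nu)-\partial_\nu(J_\mu+\sigma n_\mu), \label{curl}\\
(n\cdot\partial)^2\sigma&=-m^2\,n\cdot J . \label{master}
\end{align}
As a check, eliminating $\sigma$ reproduces the tensor $g_{\mu\nu}+m^2n_\mu n_\nu/(n\cdot k)^2$ in the VSR propagator between conserved currents \cite{AS}.

Conversely, take a plane wave solution of \eqref{curl} and \eqref{master} on which $\square+m^2$ does not vanish, and define $a^\nu$ by
\begin{equation}
(\square+m^2)a^\nu=J^\nu+\sigma n^\nu+m^{-2}\partial^\nu(n\cdot\partial)\sigma . \label{converse}
\end{equation}
Its curl is $F_{\mu\nu}$.
Contraction of \eqref{converse} with $\partial_\nu$ and with $n_\nu$ gives the last two equations in \eqref{local}, and the first one then follows.
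No spurious plane waves have been introduced.

Equation \eqref{curl} differs from its Proca counterpart by the null current $\sigma n^\mu$, which is why Proca limits do not automatically apply.
The origin of the instability can be read from \eqref{master}.
On scales between the Debye length and the skin depth, a plasma screens the charge $\sigma$ but not the current $\sigma\hat{\mathbf z}$.
Then $n\cdot J=\rho-J_z\simeq-\sigma$, so that $(n\cdot\partial)^2\sigma\simeq m^2\sigma$.
We now make this precise.

\section{VSR plasma instability}
\label{sec3}

Let us consider a uniform, unmagnetized, nonrelativistic Maxwellian plasma at rest, with temperature $T$.
The species $\alpha$ has charge $e_\alpha$, mass $m_\alpha$ and density $n_\alpha$, and we set $\omega_\alpha^2=e_\alpha^2n_\alpha/m_\alpha$ and $v_\alpha^2=T/m_\alpha$.
For fields proportional to $\exp(i\mathbf k\cdot\mathbf x-i\omega t)$, with $k=|\mathbf k|$, the charge density and the current transverse to $\mathbf k$ are
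\begin{equation}
\rho=-\chi\,i\mathbf k\cdot\mathbf E+\rho_0,\qquad
\mathbf J_T=-\Pi\,\frac{\mathbf E_T}{i\omega}+\mathbf J_{0T}. \label{response}
\end{equation}
Here $\rho_0$ and $\mathbf J_{0T}$ are the spontaneous fluctuations due to the discreteness of the particles.
The collisionless response functions are \cite{LP}
\begin{equation}
\chi=\sum_\alpha\frac{\omega_\alpha^2}{k^2v_\alpha^2}W(x_\alpha),\qquad
\Pi=\sum_\alpha\omega_\alpha^2\left[1-W(x_\alpha)\right],\qquad
W(x)=\int\frac{dy}{\sqrt{2\pi}}\,\frac{y\,{\rm e}^{-y^2/2}}{y-x}, \label{vlasov}
\end{equation}
where $x_\alpha=\omega/(kv_\alpha)$ and real frequencies are approached from above.

With the abbreviation $M=k^2-\omega^2+m^2$, the longitudinal and transverse parts of the electric components of \eqref{curl} read
\begin{equation}
M\,i\mathbf k\cdot\mathbf E=(k^2-\omega^2)\rho+(k^2-\omega k_z)\sigma,\qquad
M\,\mathbf E_T=i\omega\left(\mathbf J_T+\sigma\hat{\mathbf z}_T\right). \label{fields}
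\end{equation}
Combining them with \eqref{response}, we get
\begin{equation}
\rho=\frac{M\rho_0-\chi\,(k^2-\omega k_z)\,\sigma}{M+\chi\,(k^2-\omega^2)},\qquad
\mathbf J_T=\frac{M\mathbf J_{0T}-\Pi\,\sigma\,\hat{\mathbf z}_T}{M+\Pi}.
\end{equation}
Current conservation implies $n\cdot J=(1-\omega k_z/k^2)\rho-\hat{\mathbf z}\cdot\mathbf J_T$.
Hence $n\cdot J=-R\sigma+\xi$, where
\begin{align}
R&=\frac{1}{k^2}\left[\frac{\chi\,(k^2-\omega k_z)^2}{M+\chi\,(k^2-\omega^2)}-\frac{q^2\,\Pi}{M+\Pi}\right], \label{R}\\
\xi&=\frac{M\,(1-\omega k_z/k^2)}{M+\chi\,(k^2-\omega^2)}\,\rho_0-\frac{M}{M+\Pi}\,\hat{\mathbf z}\cdot\mathbf J_{0T}, \label{xi}
\end{align}
and $\mathbf q=(k_x,k_y)$.
Equation \eqref{master} now takes the closed form
\begin{equation}
\left[(n\cdot\partial)^2-m^2R\right]\sigma=-m^2\xi , \label{closed}
\end{equation}
and its free solutions obey the dispersion relation
\begin{equation}
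(\omega-k_z)^2=-m^2R(\omega,\mathbf k). \label{disp}
\end{equation}
No expansion in $m$ has been made.

In order to exhibit a growing solution we take $k_z=0$ and $\omega=i\Gamma$ with $\Gamma>0$.
Then \eqref{disp} becomes
\begin{equation}
\frac{\Gamma^2}{m^2}=\frac{\chi k^2}{(1+\chi)(k^2+\Gamma^2)+m^2}-\frac{\Pi}{k^2+\Gamma^2+m^2+\Pi}. \label{growth}
\end{equation}
On the imaginary axis $W(ib)$ is the Gaussian average of $y^2/(y^2+b^2)$, which lies between $0$ and $1$ and tends to $1$ as $b\to0$.
Thus $\chi$ and $\Pi$ are positive, and the right-hand side of \eqref{growth} is real, continuous and smaller than $1$.
As $\Gamma\to0$ it tends to $k_D^2/(k^2+k_D^2+m^2)>0$, where $k_D^2=\sum_\alpha\omega_\alpha^2/v_\alpha^2$.
The left-hand side goes from $0$ to $1$ as $\Gamma$ goes from $0$ to $m$, so the two sides must cross.
At the crossing $M>0$, and \eqref{converse} gives a solution of the complete linearized field equations.

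We conclude that \emph{for every $m>0$, every density and temperature, and every nonzero $\mathbf k\perp\hat{\mathbf z}$, there is an exponentially growing mode}.
Its rate satisfies
\begin{equation}
0<\Gamma<m,\qquad \lim_{m\to0}\frac{\Gamma}{m}=\frac{k_D}{\sqrt{k^2+k_D^2}} . \label{rate}
\end{equation}
The effect is of first order in $m$, whereas the dispersive delay of a radio pulse is of relative order $m^2/\omega^2$.
This is the reason for the large gain in sensitivity.

\section{VSR amplification in an inhomogeneous plasma}
\label{sec4}

A small $m$ can only be tested over a long distance, on which no real plasma is uniform.
We therefore follow the perturbation along the null lines generated by $n^\mu$.
In the coordinates $u=t-z$, $s=z$ one has $n\cdot\partial=\partial_s$, and we decompose $\sigma$ into waves
\begin{equation}
\sigma(s;\omega,\mathbf q)\exp\left(i\mathbf q\cdot\mathbf x_\perp-i\omega u\right)
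\end{equation}
with real $\omega$ and $\mathbf q$.
We consider a segment $0\le s\le\ell$, with $m\ell\le50$, and work in the rest frame of the gas at $s=\ell$.

The gas is ionized hydrogen and helium.
Its electron density, temperature and bulk velocity $\mathbf V$ may have any macroscopic profile within the ranges
\begin{equation}
\begin{gathered}
2.5\times10^{-9}~{\rm cm^{-3}}\le n_e\le10^{-6}~{\rm cm^{-3}},\qquad
200~{\rm K}\le T\le3\times10^4~{\rm K},\\
|\mathbf V_\perp|\le V_0=10^3~{\rm km/s},\qquad |V_z|\le3\times10^3~{\rm km/s},
\end{gathered}\label{window}
\end{equation}
which are chosen to describe a cosmic void.
Labelling the extreme values of $n_e$, $\omega_e$ and $v_e$ by $\pm$, we have
\begin{equation}
\omega_-^2=7.96~{\rm s^{-2}},\quad\omega_+^2=3183~{\rm s^{-2}},\quad
v_-=1.84\times10^{-4},\quad v_+=2.25\times10^{-3},
\end{equation}
and $V_0=3.34\times10^{-3}$.
It will be enough to follow the band of modes
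\begin{equation}
q_1=180~{\rm s^{-1}}\le q\le q_2=200~{\rm s^{-1}},\qquad|\omega|\le qv_- . \label{band}
\end{equation}

Masses above the dispersion limit \cite{WMS} are already excluded, so we may assume $m/q<0.02$.
Moreover, $1/q\simeq1600$~km is less than $10^{-13}$~kpc, so the plasma responds locally.
The envelope $\sigma(s)$ varies at a rate of order $m$, which means $k_z=\omega+O(m)$.
Up to terms of relative order $(|\omega|+m)^2/q^2<10^{-3}$, Eqs.~\eqref{R} and \eqref{xi} reduce to
\begin{equation}
R=\frac{1}{1+\Pi/q^2}-\frac{1}{1+\chi},\qquad
\xi=\frac{\rho_0}{1+\chi}-\frac{\hat{\mathbf z}\cdot\mathbf J_{0T}}{1+\Pi/q^2}. \label{Rlocal}
\end{equation}
Where the gas moves, these expressions hold in its local rest frame, so $\chi$ and $\Pi$ are evaluated at $k=q$ and at the frequency $\omega'=\omega-\mathbf q\cdot\mathbf V_\perp$.\footnote{The envelope adds a Doppler shift of order $mV_z\lesssim50|\nabla V_z|$. For cosmological velocity gradients this is some ten orders of magnitude below the frequencies $qv_\alpha$ on which the response varies.}
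The boost also rescales $n^\mu$ by $1-V_z$, which changes $R$ and $\langle|\xi|^2\rangle$ by about $2\%$ at most.
Equation \eqref{closed} has thus become an ordinary differential equation,
\begin{equation}
\frac{d^2\sigma}{ds^2}-m^2R(s)\,\sigma=-m^2\xi(s). \label{ode}
\end{equation}

We next show that ${\rm Re}\,R$ stays close to unity.
Since $W(-x)=W(x)^*$ for real $x$, it suffices to take $\omega'\ge0$.
On the real axis
\begin{equation}
W(x)=1-xg(x)+i\sqrt{\frac\pi2}\,x\,{\rm e}^{-x^2/2},\qquad
g(x)={\rm e}^{-x^2/2}\int_0^x{\rm e}^{y^2/2}dy . \label{Wreal}
\end{equation}
The function $g$ is a rescaled Dawson integral.
It obeys $g'+xg=1$ and $0\le g\le x$, and we use two tabulated properties \cite{AbSt}, namely $xg(x)\le1.285$ and $g(2)=0.640$.
The first gives $|1-W|^2\le1.285^2+\pi/(2{\rm e})<1.494^2$.
The ions add less than $10^{-3}\omega_e^2$ to $\sum_\alpha\omega_\alpha^2$, and therefore
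\begin{equation}
|\Pi|\le\frac32\,\omega_e^2 . \label{Pibound}
\end{equation}

For the longitudinal response we write
\begin{equation}
\chi=\frac{\omega_e^2}{q^2v_e^2}\,X,\qquad X=W(x_e)+\sum_iw_iW(x_i),
\end{equation}
where the ions have $x_i\ge x_e$ and weights $w_i=Z_i^2n_i/n_e$, with $\sum_iw_i\le1.2$ for primordial gas.
There are three cases.
If $x_e\le1/2$, then ${\rm Re}\,X\ge1-x_e^2-1.2\times0.285>1/3$.
If $1/2\le x_e\le2$, all the imaginary parts are positive, and ${\rm Im}\,X\ge\sqrt{2\pi}\,{\rm e}^{-2}>1/3$.
If $x_e\ge2$, we use the function $h=g-x^{-1}-x^{-3}$.
It satisfies $h'+xh=3/x^4>0$ and $h(2)>0$, so it is positive for all $x\ge2$.
There ${\rm Re}\,W(x)<-1/x^2$, and so ${\rm Re}\,X<-1/x_e^2$.
In all cases
\begin{equation}
|\chi|\ge\frac{\omega_e^2}{\max\left(3q^2v_e^2,\ \omega'^2\right)} . \label{chibound}
\end{equation}

For the ranges \eqref{window} and \eqref{band}, both $3v_e^2$ and $\omega'^2/q^2\le(v_-+V_0)^2$ are below $1.6\times10^{-5}$.
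It follows that $|\chi|>12$ and $|\Pi|/q^2<0.15$.
Using ${\rm Re}\,(1+p)^{-1}\ge(1+|p|)^{-1}$, valid for $|p|<1$, we obtain ${\rm Re}\,R>1/1.15-1/11>0.77$.
Leaving room for the corrections listed above, we shall use
\begin{equation}
{\rm Re}\,R(s)\ge\beta^2,\qquad\beta=0.85 , \label{beta}
\end{equation}
at every point of the segment.

The causal solution of \eqref{ode} is
\begin{equation}
\sigma(s)=\sigma_{\rm in}(s)-m^2\int_0^sds'\,G(s,s')\,\xi(s'), \label{causal}
\end{equation}
where $\sigma_{\rm in}$ is fixed by the incoming data, and $G$ solves the homogeneous equation with $G=0$ and $\partial_sG=1$ at $s=s'$.
Let us write $G=r\,{\rm e}^{i\varphi}$ and $\lambda=\beta m$.
As long as $r>0$, the real part of the equation gives
\begin{equation}
\partial_s^2r=\left[m^2\,{\rm Re}\,R+(\partial_s\varphi)^2\right]r\ge\lambda^2r .
\end{equation}
The modulus starts with unit slope and is convex, so it never returns to zero.
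The combination $f=\partial_sr+\lambda r$ satisfies $\partial_sf\ge\lambda f$ and $f(s')=1$, whence $f\ge{\rm e}^{\lambda(s-s')}$.
A second integration yields
\begin{equation}
|G(s,s')|\ge\frac{\sinh\lambda(s-s')}{\lambda}. \label{gain}
\end{equation}
We have not assumed that $R$ varies slowly on the scale $1/m$.
The exponential gain \eqref{gain} holds for every profile allowed by \eqref{window}.

\section{VSR axion mass bound}
\label{sec5}

We now compute the effect of the amplified field on the gas.
No assumption about primordial perturbations is needed, since the plasma supplies its own seed.
For freely streaming Maxwellian particles, the spectral density of $\rho_0$ is $\sum_\alpha2\pi e_\alpha^2n_\alpha\langle\delta(\omega'-\mathbf k\cdot\mathbf v)\rangle_\alpha$ \cite{LP}.
That of one component of $\mathbf J_{0T}$ has an extra factor $v_\alpha^2$ in each term, and the cross-correlation vanishes.
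The noise is correlated over a distance of order $1/q\ll1/m$ in $s$, so that
\begin{align}
\left\langle\xi(s;\omega,\mathbf q)\,\xi^*(\bar s;\bar\omega,\bar{\mathbf q})\right\rangle
&=(2\pi)^3\delta(\omega-\bar\omega)\,\delta^2(\mathbf q-\bar{\mathbf q})\,\delta(s-\bar s)\,S(s),\\
S&=\sum_\alpha\frac{\sqrt{2\pi}\,e_\alpha^2n_\alpha}{qv_\alpha}\,{\rm e}^{-x_\alpha^2/2}
\left[\frac{1}{|1+\chi|^2}+\frac{v_\alpha^2}{|1+\Pi/q^2|^2}\right]. \label{S}
\end{align}
Comparison with \eqref{Rlocal} and \eqref{Wreal} shows that $S=2Tq^2\,{\rm Im}\,R/\omega'$, as expected from the fluctuation-dissipation theorem.
The incoming field is uncorrelated with noise produced later, and can only add to the power.
From \eqref{causal}, the spectral density of $\sigma$ at the end of the segment then obeys
\begin{equation}
S_\sigma(\ell)\ge m^4\int_0^\ell ds'\,|G(\ell,s')|^2S(s') . \label{Ssigma}
\end{equation}

By \eqref{response} and \eqref{fields}, $\sigma$ drives the fields $E_L=\sigma/[iq(1+\chi)]$ and $E_T=i\omega\sigma/(q^2+\Pi)$ in the gas at $s=\ell$.
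They are absorbed by Landau damping, at a rate per unit volume
\begin{equation}
\omega\,{\rm Im}\chi\,|E_L|^2-\frac{{\rm Im}\,\Pi}{\omega}\,|E_T|^2
=\frac{\omega}{q^2}\,{\rm Im}R\,|\sigma|^2=\frac{\omega^2S(\ell)}{2Tq^4}\,|\sigma|^2 .
\end{equation}
This is a net gain of heat.
Indeed, the amplified $\sigma$ is generated upstream and is uncorrelated with the local spontaneous currents, whose emission is not amplified and balances the absorption of the ordinary thermal fields.
A Maxwellian plasma absorbs at every real frequency and wave vector, so discarding modes can only lower the result.
The heating power per unit volume thus satisfies
\begin{equation}
P\ge m^4\int_0^\ell ds'\int\frac{d\omega\,d^2q}{(2\pi)^3}\,\frac{\omega^2}{2Tq^4}\,S(\ell)\,S(s')\,|G(\ell,s')|^2 , \label{P}
\end{equation}
where, for each $s'$, we may integrate over any subset of the band \eqref{band}.

We choose the subset with $|\mathbf q\cdot\mathbf V_\perp(s')|\le qv_-$.
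These directions of $\mathbf q$ fill an angle of at least $4\arcsin(v_-/V_0)\ge4v_-/V_0$, and for them $|x_e|\le2$ both at $s'$ and at $\ell$.
Keeping only the transverse electron term in \eqref{S}, and noting that $\sqrt{2\pi}\,{\rm e}^{-2}/1.15^2>1/4$, we have
\begin{equation}
S(s')\ge\frac{e^2n_-v_-}{4q},\qquad S(\ell)\ge\frac{e^2n_ev_e}{4q},
\end{equation}
where $n_e$, $v_e$ and $T$ now refer to the point $s=\ell$.
After inserting \eqref{gain}, the remaining integrals are elementary.
The frequency integral gives $2q^3v_-^3/3$, the radial one gives $\int dq/q^2=q_1^{-1}-q_2^{-1}$, and for $\lambda\ell\ge2$
\begin{equation}
\int_0^\ell ds'\,\frac{\sinh^2\lambda(\ell-s')}{\lambda^2}
=\frac{\sinh2\lambda\ell-2\lambda\ell}{4\lambda^3}\ge\frac{{\rm e}^{2\beta m\ell}}{8m^3}.
\end{equation}
Collecting the factors, we find
\begin{equation}
P\ge\frac{e^4n_en_-v_ev_-^5}{768\pi^3V_0T}\left(\frac1{q_1}-\frac1{q_2}\right)m\,{\rm e}^{2\beta m\ell}.
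\end{equation}
The thermal energy density ${\cal E}$ is at most $3n_eT$.
With $T=m_ev_e^2$, $v_e\le v_+$ and the classical electron radius $r_e=e^2/(4\pi m_e)=9.40\times10^{-24}$~s, the fractional heating rate is finally
\begin{equation}
\frac{P}{{\cal E}}\ge C\,m\,{\rm e}^{1.7\,m\ell},\qquad
C=\frac{r_e\,\omega_-^2v_-^5}{576\pi^2V_0\,v_+^3}\left(\frac1{q_1}-\frac1{q_2}\right)=4.0\times10^{-38}. \label{heat}
\end{equation}

Let us apply this result to cosmic voids.
The catalogue of \cite{Pan} contains 1054 nearby voids with radii above $10h^{-1}$~Mpc, where $h\simeq0.7$.
Their median effective radius is $17h^{-1}$~Mpc and they fill $62\%$ of the surveyed volume.
Voids therefore contain segments of length $L=30$~Mpc in every direction, and the orientation of $n^\mu$ need not be known.
Since $H_0L\simeq0.007$, we treat spacetime as flat and include the Hubble flow in $V_z$.

In the standard description, diffuse gas at low redshift is photoionized and follows $T\simeq5\times10^3\,(n_e/\bar n_e)^{0.6}$~K \cite{HG,Dave}, with $\bar n_e\simeq2.2\times10^{-7}~{\rm cm^{-3}}$.
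The ranges \eqref{window} cover this relation from about $0.01\,\bar n_e$ to $4.5\,\bar n_e$, that is, void gas away from haloes and dense filaments.
Its expansion and radiative cooling rates are at most a few times $H_0\simeq2.3\times10^{-18}~{\rm s^{-1}}$.
The collision frequencies are below $10^{-7}~{\rm s^{-1}}\ll qv_\alpha$, which justifies \eqref{vlasov}.
We take the gas to be unmagnetized on the scale $1/q$, which requires $eB/m_e\ll qv_-$, or $B\ll2$~nG.
For comparison, the limit of \cite{JS} on a primordial field is about $0.05$~nG.
Mixing with the axion in such a field is negligible, as $\kappa B/q<10^{-16}$ for $\kappa<10^{-10}~{\rm GeV^{-1}}$ \cite{CAST}.

Suppose now that $mL\ge50$.
We can then apply \eqref{heat} to a piece of length $\ell=50/m$, and obtain
\begin{equation}
\frac{P}{{\cal E}}\ge C\,{\rm e}^{85}\,m>0.3\,m\ge\frac{15}{L}\simeq5\times10^{-15}~{\rm s^{-1}}\simeq2\times10^3H_0 .
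\end{equation}
The gas would receive its entire thermal energy in less than $10^7$~yr, and this would continue for as long as \eqref{window} held.
This contradicts the assumed state of the gas, which evolves over a Hubble time.
Hence $mL<50$, that is,
\begin{equation}
m_a=m_\gamma<1.1\times10^{-29}~{\rm eV}\times\frac{30~{\rm Mpc}}{L}. \label{bound}
\end{equation}

Three comments should be added.
First, the argument does not depend on how the instability saturates.
A relative perturbation $\delta$ of the particle distribution heats the gas at a fractional rate of order $qv_e\delta^2$.
The rate $5\times10^{-15}~{\rm s^{-1}}$ is therefore reached at $\delta\lesssim10^{-6}$, far inside the linear regime.

Second, the result is only logarithmically sensitive to the seed and to the tolerated heating.
Changing either by a factor $10^{10}$ moves \eqref{bound} by less than $30\%$.
The important input is $L$.
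The state of void gas is inferred from models tested against the Lyman-$\alpha$ forest, and is not measured point by point.
However, \eqref{bound} holds for any shorter segment satisfying \eqref{window}, and even $L=1$~Mpc gives $3.3\times10^{-28}$~eV, below all the limits quoted in the Introduction.

Third, Eqs.~\eqref{curl} and \eqref{master} hold for any definition of $(n\cdot\partial)^{-1}$ that inverts $n\cdot\partial$, but in \eqref{causal} we selected the solution in which the response follows the source.
One could remove the growth by imposing a boundary condition in the future.
In a uniform plasma the Green function would then be $-\exp(-m\sqrt R\,|s-s'|)/(2m\sqrt R)$, and measurable fields would appear a time of order $1/m$ before their sources, about eleven minutes for $m=10^{-18}$~eV.
Our bound does not apply to such acausal versions of the theory.

\section{Conclusion}
\label{sec6}

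In this paper we have studied VSR axion electrodynamics in the presence of charged matter.
We wrote the gauge sector in local form and found that it contains a null current governed by Eq.~\eqref{master}.
A plasma screens the charge of this current and leaves its magnetic attraction unbalanced.
From the exact linear dispersion relation, we showed that every unmagnetized Maxwellian plasma is then unstable for every nonzero $m$.

We next showed that the growth survives large variations of density, temperature and velocity, and derived the lower bound \eqref{heat} on the resulting heating.
For causal evolution, and for void gas in its standard state over 30~Mpc, this gives $m<1.1\times10^{-29}$~eV.
The limit improves on that of \cite{BU} by a factor of $10^{15}$, and on the dispersion limit of \cite{WMS} by $10^{14}$.
It is also more than two orders of magnitude below the Galactic estimate for a Proca mass \cite{Chibisov}.

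For the photon, the limit applies to the SIM$(2)$ mass term whether or not an axion exists.
For the axion it relies, as in \cite{BU}, on the single mass parameter of the Lagrangian \eqref{L}, since SIM$(2)$ symmetry alone would allow an independent axion mass term.
Within this model the axion is too light to make up all of the dark matter, which would require $m_a\gtrsim2\times10^{-21}$~eV \cite{Irsic}.
The bound of \cite{BU} had left about seven decades of mass open for that possibility.

\end{document}
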